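\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Abb}{{\mathbb{A}}}
\newcommand{\Rbb}{{\mathbb{R}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\qede}{\hfill$\lrcorner$}

\title{Segre classes of monomial schemes by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Aluffi's integral formula for the Segre class
of a monomial scheme in two variables. The class is a telescoping sum
over the edges of the Newton polygon, and each term is computed by
pushing forward one divisor. No principalization algorithm, residual
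intersection formula, or triangulation is needed. A toric variant of
the argument proves the formula in any number of variables.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{}
The Segre class $s(S,V)$ of a closed subscheme $S$ of a variety $V$
determines what $S$ contributes to an excess intersection
(\cite{Ful}, Chapters~4 and~6). Closed formulas for it are rare.
In \cite{Alu13}, Aluffi proposed one for schemes defined by monomials,
and proved it for monomials in at most two variables; he settled the
general case in \cite{Alu16}. The formula has since been applied in
logarithmic intersection theory (\cite{MR}). It has relatives for
arbitrary projective schemes (\cite{Alu18}) and for multiplicity
sequences of monomial ideals (\cite{DMS}).

The aim of this note is to derive the main theorem of \cite{Alu13}
directly from the birational invariance of Segre classes and the
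projection formula.

\subsection{}
Fix a nonsingular variety $V$ and nonsingular hypersurfaces
$X_1,\dots,X_n$ with normal crossings. For $a\in\Rbb^n$ write
$a\cdot X=a_1X_1+\cdots+a_nX_n$. A finite nonempty set of exponents
$I_k\in\Zbb_{\ge0}^n$ defines the {\em monomial subscheme\/}
\[
\iota: S=\bigcap_k\,(I_k\cdot X)\hookrightarrow V\quad.
\]
The {\em Newton polyhedron\/} $P$ is the convex hull of
$\bigcup_k(I_k+\Rbb_{\ge0}^n)$, and the {\em Newton region\/} is
$N=\Rbb_{\ge0}^n\smallsetminus P$. Every vertex of $P$ is one of
the~$I_k$. Aluffi's formula (\cite{Alu13}, Conjecture~1) reads
\begin{equation}\label{eq:main}
\iota_*s(S,V)=\int_N
\frac{n!\,X_1\cdots X_n\,da_1\cdots da_n}{(1+a\cdot X)^{n+1}}\quad.
\end{equation}
Here one first integrates with the $X_i$ as positive real parameters.
The outcome is a rational function, which is expanded at the origin and
evaluated on the divisor classes~$X_i$. The equality is in the Chow
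group $A_*V$, with integer coefficients.

\subsection{}
The result we reprove is the following.

\begin{theorem}[Aluffi, \cite{Alu13}]\label{mainthm}
Formula \eqref{eq:main} holds for $n\le2$.
\end{theorem}

For $n=2$, list the vertices of $P$ as $v_j=(p_j,q_j)$, with
$p_0<\cdots<p_r$ and $q_0>\cdots>q_r$, and put $D_j=v_j\cdot X$. We will
show that each side of \eqref{eq:main} equals $1-\Phi$, where
\begin{equation}\label{eq:Phi}
\Phi=\frac1{1+D_0}
+\sum_{j=1}^r\frac{(q_{j-1}-q_j)\,X_2}{(1+D_{j-1})(1+D_j)}\quad.
\end{equation}
On the right-hand side, the $j$-th summand is the integral over a
horizontal strip of $P$. On the left-hand side, it is the effect of
adding the generator $D_j$ to $D_0,\dots,D_{j-1}$.

\begin{example}
The ideal $(x_1^2x_2^6,\,x_1^3x_2^4,\,x_1^4x_2^3,\,x_1^5x_2,\,x_1^7)$ has
vertices $(2,6)$, $(3,4)$, $(5,1)$, $(7,0)$. If $X_1$ and $X_2$ both have
class $H$, then $1-\Phi$ is
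\[
\frac{8H}{1+8H}-\frac{2H}{(1+8H)(1+7H)}-\frac{3H+H}{(1+7H)(1+6H)}
=2H+18H^2-334H^3+\cdots,
\]
as found in \cite{Alu13}, Example~1.2.
\qede\end{example}

\subsection{}
We know of two earlier proofs of Theorem~\ref{mainthm}. Both principalize
$S$ by a sequence of blow-ups with centers of codimension~$2$
(\cite{Gow}, \cite{Har}), and follow the integral through the sequence by
induction. In \cite{Alu13} the inductive step uses the residual
intersection formula, the calculus of twisting Chow classes by line
bundles, and a change of variables on two pieces of $N$. In \cite{Alu16}
it uses compatible triangulations of polyhedra in $\Rbb^n$ and
$\Rbb^{n+1}$, with a case analysis of their simplices. The proof below
uses none of these tools. It takes place on one normalized blow-up,
whose geometry never has to be described.

Some ingredients are borrowed. Both earlier proofs arrange for
denominators to be pulled back from $V$ and then apply the projection
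formula; so do we. That only the vertices of $P$ matter is the familiar
invariance under integral closure (\cite{Alu13}, Remark~2.5), which we
recheck in one line. Segre classes of several subschemes are compared on
a common blow-up in \cite{Alu03}. The step that replaces the induction is
Claim~\ref{key}.

\subsection{}
Section~\ref{proof} contains the whole proof of Theorem~\ref{mainthm}.
Section~\ref{anyn} is a complement: it proves \eqref{eq:main} for all $n$
from basic toric geometry, again without a principalization algorithm or
triangulations. We do not treat the further refinements obtained in
\cite{Alu16}, namely the lift of \eqref{eq:main} to $A_*S$ and its
extension to divisors with regular crossings.

\section{Proof of Theorem~\ref{mainthm}}\label{proof}

\subsection{Conventions, and the case $n=1$}
In a fraction, a Cartier divisor $D$ stands for the operator
$c_1(\cO(D))$. Pull-backs of divisors are omitted from the notation. We
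use one fact about Segre classes (\cite{Ful}, Proposition~4.2(a) and
Corollary~4.2.2): if $\pi:W\to V$ is a proper birational morphism of
varieties and $E=\pi^{-1}(S)$ is a Cartier divisor, then
\begin{equation}\label{eq:bir}
\iota_*s(S,V)=\pi_*\frac{[E]}{1+E}=[V]-\pi_*\frac{[W]}{1+E}\quad.
\end{equation}

If $n=1$, then $S=mX_1$ and $N=[0,m)$ for some $m$, and both sides of
\eqref{eq:main} are $mX_1/(1+mX_1)$. For the rest of this section $n=2$.

\subsection{The integral}\label{integral}
The polygon $P$ is given by $a_2\ge q_r$, $a_1\ge g(a_2)$, where
$g(q_j)=p_j$, and $g$ is affine on each $[q_j,q_{j-1}]$ and constant on
$[q_0,\infty)$. Put $\ell(t)=1+g(t)X_1+tX_2$, so that $\ell(q_j)=1+D_j$.
Integrating in $a_1$ first,
\[
\int_P\frac{2X_1X_2\,da_1\,da_2}{(1+a\cdot X)^3}
=\int_{q_r}^\infty\frac{X_2\,dt}{\ell(t)^2}=\Phi\quad.
\]
Indeed, $[q_0,\infty)$ contributes $1/(1+D_0)$, and
$\int_\alpha^\beta\ell^{-2}\,dt=(\beta-\alpha)/(\ell(\alpha)\ell(\beta))$
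whenever $\ell$ is affine and positive on $[\alpha,\beta]$. The case
$r=0$, $v_0=(0,0)$ shows that the integral over the whole quadrant is~$1$.
Hence the integral over $N$ is $1-\Phi$.

\subsection{The Segre class}
Let $S_j=D_0\cap\cdots\cap D_j$, and let $\pi:W\to V$ be the normalization
of the blow-up of the product of the ideals of $S_0,\dots,S_r$. The
schemes $E_j=\pi^{-1}(S_j)$ are effective Cartier divisors, and
\[
D_0=E_0\ge E_1\ge\cdots\ge E_r\quad.
\]
Since $W$ is normal, an inclusion of effective Cartier divisors on an open
subset of $W$ is equivalent to the corresponding inequality of
multiplicities. We may therefore take convex combinations of such
inclusions. For instance, each exponent $I_k$ is coordinatewise at least
some convex combination $\sum\lambda_jv_j$, so
$I_k\cdot X\ge\sum\lambda_jD_j\ge E_r$. As the $v_j$ are among the $I_k$,
this gives $\pi^{-1}(S)=E_r$.

For $1\le j\le r$, let $A_j$ be the effective Cartier divisor
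$E_{j-1}-E_j$.

\begin{claim}\label{key}
In a neighborhood of $A_j$ we have $E_j=D_j$ and $E_{j-1}=D_{j-1}$.
\end{claim}

\begin{proof}
Let $z\in A_j$. In the local ring at $z$, the ideal of $E_j$ is generated
by the equations of $E_{j-1}$ and $D_j$. Being principal, it is generated
by one of the two, and not by the first, since $z\in A_j$. Thus $E_j=D_j$
near $z$.

Now let $i<j$. By the convexity of $P$, the vertex $v_{j-1}$ lies on or
below the segment from $v_i$ to $v_j$; that is,
$v_{j-1}\le\lambda v_i+(1-\lambda)v_j$ coordinatewise for some
$\lambda\in[0,1]$. Near $z$ we have $D_j=E_j\le D_i$, hence
\[
D_{j-1}\le\lambda D_i+(1-\lambda)D_j\le D_i\quad.
\]
This holds for all $i<j$, so $E_{j-1}=D_{j-1}$ near $z$.
\end{proof}

The action of a line bundle on $[A_j]$ depends only on its restriction to
$A_j$. By Claim~\ref{key},
\begin{equation}\label{eq:step}
\frac{[W]}{1+E_j}-\frac{[W]}{1+E_{j-1}}
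=\frac{[A_j]}{(1+E_{j-1})(1+E_j)}
=\frac{[A_j]}{(1+D_{j-1})(1+D_j)}\quad.
\end{equation}
The last denominator is pulled back from $V$, so we only need
$\pi_*[A_j]$. This is a cycle of codimension~$1$, and may be computed away
from $X_1\cap X_2$. There, each $S_j$ is the Cartier divisor
$p_0X_1+q_jX_2$, and $\pi$ is an isomorphism. Hence
\[
\pi_*[A_j]=(q_{j-1}-q_j)[X_2]\quad.
\]
Summing \eqref{eq:step} over $j$, and using $E_0=D_0$ and the projection
formula, we get
\[
\pi_*\frac{[W]}{1+E_r}
=\frac{[V]}{1+D_0}
+\sum_{j=1}^r\frac{(q_{j-1}-q_j)[X_2]}{(1+D_{j-1})(1+D_j)}
=\Phi\cap[V]\quad.
\]
By \eqref{eq:bir}, $\iota_*s(S,V)=(1-\Phi)\cap[V]$. Together with
\S\ref{integral}, this proves Theorem~\ref{mainthm}.\qed

\begin{remark}
Neither smoothness nor transversality was used. The proof applies
unchanged to any normal variety $V$ over any field, and any two effective
Cartier divisors $X_1$, $X_2$ without a common component.
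\qede\end{remark}

\section{The formula for arbitrary $n$}\label{anyn}

For $n>2$ the vertices of $P$ no longer form a chain. One can still trade
the denominator $1+E$ for a denominator pulled back from $V$, at the cost
of terms supported on smaller faces. This gives a recursion, which the
integral satisfies as well. It is modeled on the classical computation of
the degree of a projective toric variety by cutting its polytope into
pyramids. In this section the ground field is algebraically closed, as
in~\cite{Alu16}.

\subsection{Calculus}
Let $G$ be a nonempty face of $P$, possibly $P$ itself, and let
$d=\dim G$. Let $M_G$ be the lattice of integer vectors parallel to $G$,
and let $da$ be the Lebesgue measure on $G$ for which $M_G$ has
covolume~$1$ (the unit mass if $d=0$). Put
\[
\Phi_G=X_1\cdots X_n\int_G\frac{d!\,da}{(1+a\cdot X)^{d+1}}\quad.
\]
The recession cone of $G$ is a coordinate orthant $\Rbb_{\ge0}^J$, with
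$J\subseteq\{1,\dots,n\}$ and $|J|\le d$. Put
\[
\epsilon_G=\prod_{i\notin J}X_i\quad\text{if $|J|=d$},\qquad\qquad
\epsilon_G=0\quad\text{if $|J|<d$}.
\]
For a facet $F$ of $G$, let $u_F:M_G\to\Zbb$ be its primitive inner
normal. The {\em height\/} over $F$ of a vertex $v$ of $G$ is
$h(v,F)=u_F(v-w)$, where $w$ is any vertex of $F$.

\begin{prop}\label{calc}
For every vertex $v$ of $G$,
\begin{equation}\label{eq:rec}
(1+v\cdot X)\,\Phi_G=\epsilon_G+\sum_F h(v,F)\,\Phi_F\quad,
\end{equation}
where $F$ ranges over the facets of $G$.
\end{prop}

\begin{proof}
This is clear for $d=0$, so let $d\ge1$. A ray from $v$ into $G$ either
stays in $G$ or leaves it through a facet not containing $v$. Up to null
sets, $G$ is therefore the disjoint union of $v+\Rbb_{\ge0}^J$ and of the
pyramids with apex $v$ over these facets.

The first piece contributes $\epsilon_G/(1+v\cdot X)$ to $\Phi_G$: it is
null if $|J|<d$, and otherwise one integrates in the $d$ coordinates in
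turn. On the pyramid over $F$, write $a=(1-t)v+tb$ with $b\in F$ and
$0\le t\le1$, so that $da=h(v,F)\,t^{d-1}\,dt\,db$. With
$\alpha=1+v\cdot X$ and $\beta=1+b\cdot X$,
\[
\int_0^1\frac{d!\;t^{d-1}\,dt}{((1-t)\alpha+t\beta)^{d+1}}
=\left[\frac{(d-1)!\;t^d}{\alpha\,((1-t)\alpha+t\beta)^d}\right]_0^1
=\frac{(d-1)!}{\alpha\,\beta^d}\quad.
\]
So this pyramid contributes $h(v,F)\,\Phi_F/(1+v\cdot X)$.
\end{proof}

By induction on $d$, each $\Phi_G$ is a rational function whose expansion
lies in $\Zbb[[X_1,\dots,X_n]]$. Applied to the whole orthant,
\eqref{eq:rec} gives the value~$1$. Thus the right-hand side of
\eqref{eq:main} is $1-\Phi_P$.

\subsection{The toric model}
Let $Y$ be the toric variety of the normal fan of $P$, with torus $T$. The
fan subdivides the positive orthant, so there is a proper equivariant
morphism $\rho:Y\to\Abb^n$ which is an isomorphism over $T$. We use the
following standard facts (\cite{CLS}, \S\S3.2--3.4, 4.1, 7.1).
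\begin{itemize}
\item $Y$ is covered by affine charts $U_w$, one for each vertex $w$ of
$P$. The ring of $U_w$ is spanned by the characters $x^m$ with $m$ in the
cone generated by $P-w$.
\item Each face $G$ determines an orbit closure $Y_G$, which meets $U_w$
exactly when $w\in G$. It is a normal toric variety with character lattice
$M_G$, and on it the divisor of $x^m$, for $m\in M_G$, is
$\sum_Fu_F(m)[Y_F]$.
\item $\rho$ maps $Y_G$ onto the coordinate subspace $\Abb^J$. The map of
dense tori is dual to the inclusion $\Zbb^J\subseteq M_G$.
\end{itemize}
By the first fact, the ideal $(x^{I_k})_k$ defines a Cartier divisor $E$
on $Y$, with equation $x^w$ on $U_w$. For a vertex $v$, the divisor
$R_v=\operatorname{div}(x^v)-E$ is effective, with equation $x^{v-w}$ on
$U_w$. If $v\in G$, the other two facts show that $R_v$ restricts to a
Cartier divisor on $Y_G$ and that, as cycles,
\begin{equation}\label{eq:toric}
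[R_v\cap Y_G]=\sum_Fh(v,F)[Y_F]\quad,\qquad
\rho_*[Y_G]=
\begin{cases}[\Abb^J]&\text{if $|J|=d$,}\\ 0&\text{if $|J|<d$.}\end{cases}
\end{equation}
(If $|J|=d$, then $\Zbb^J=M_G$, so $Y_G\to\Abb^J$ is birational.)

We move these identities to $V$ by a standard device (cf.~\cite{MR}, \S2).
On a small open set $U\subseteq V$, equations $f_i$ for the $X_i$ give a
map $f:U\to\Abb^n$; let $W_U=U\times_{\Abb^n}Y$. Two choices of equations
differ by a map $U\to T$, and $\rho$ is equivariant. Hence the $W_U$ glue
to a proper morphism $\pi:W\to V$, and the invariant subschemes $Y_G$,
$E$, $R_v$ induce subschemes of $W$. We call them $W_G$, $E$, $R_v$. By
construction $W_P=W$ and $E=\pi^{-1}(S)$.

There is a fiber square
\[
\xymatrix@C=80pt{
W_U\times T \ar[r]^-{(z,y,t)\,\mapsto\,t\cdot y}
\ar[d]_{\pi\times\mathrm{id}} & Y \ar[d]^\rho\\
U\times T \ar[r]^-{(z,t)\,\mapsto\,t\cdot f(z)} & \Abb^n
}
\]
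in which the inverse image of $Y_G$ is $(W_G\cap W_U)\times T$, and
likewise for $E$ and $R_v$. The horizontal maps are smooth: by the normal
crossings hypothesis, the forms $t_i\,df_i+f_i\,dt_i$ are independent at
every point. So $W$ is reduced, and its open subset
$\pi^{-1}(V\smallsetminus\bigcup X_i)\cong V\smallsetminus\bigcup X_i$ is
dense. Thus $W$ is a variety, $\pi$ is birational, and $v\cdot X=E+R_v$ as
Cartier divisors on $W$.

Flat pull-back preserves Cartier divisors, takes the cycle of a subscheme
to the cycle of its inverse image, and commutes with proper push-forward
(\cite{Ful}, Lemma~1.7.1 and Proposition~1.7). An equality of cycles can
be checked locally and after taking the product with $T$. Therefore
\eqref{eq:toric} yields
\begin{equation}\label{eq:onW}
R_v\cap[W_G]=\sum_Fh(v,F)[W_F]\quad,\qquad
\pi_*[W_G]=\epsilon_G\cap[V]\quad.
\end{equation}

\subsection{The recursion}

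\begin{prop}\label{faces}
For every nonempty face $G$ of $P$,
\[
\pi_*\frac{[W_G]}{1+E}=\Phi_G\cap[V]\quad.
\]
In particular, \eqref{eq:main} holds for every $n$.
\end{prop}

\begin{proof}
Call the left-hand side $\sigma_G$, and choose a vertex $v$ of $G$. Since
$1+v\cdot X=(1+E)+R_v$ on $W$, the projection formula and \eqref{eq:onW}
give
\[
(1+v\cdot X)\,\sigma_G
=\pi_*[W_G]+\pi_*\frac{R_v\cap[W_G]}{1+E}
=\epsilon_G\cap[V]+\sum_Fh(v,F)\,\sigma_F\quad.
\]
This is the recursion \eqref{eq:rec}. The operator $1+v\cdot X$ is
invertible and the sum is empty for $d=0$, so $\sigma_G=\Phi_G\cap[V]$ by
induction on $d$. Taking $G=P$ and applying \eqref{eq:bir}, we obtain
$\iota_*s(S,V)=(1-\Phi_P)\cap[V]$, which is \eqref{eq:main}.
\end{proof}

\begin{example}
Take the ideal $(x_2x_3,\,x_1x_3,\,x_1x_2)$, with all $X_i$ of class $H$,
and let $v=(0,1,1)$. The facets of $P$ missing $v$ lie in the planes
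$a_2=0$, $a_3=0$, and $a_2+a_3=1$, and $v$ has height $1$ over each. The
first two are translated quadrants, with $\Phi_F=H/(1+2H)$. The third is a
half-strip of width $1$, with $\Phi_F=H^2/(1+2H)^2$. Hence
\[
\iota_*s(S,V)
=1-\frac1{1+2H}\left(1+\frac{2H}{1+2H}+\frac{H^2}{(1+2H)^2}\right)
=\frac{3H^2+8H^3}{(1+2H)^3}\quad,
\]
which matches \cite{Alu13}, Example~3.3.
\qede\end{example}

\begin{thebibliography}{Alu18}

\bibitem[Alu03]{Alu03}
P.~Aluffi, \emph{Inclusion-exclusion and Segre classes, II},
arXiv:math/0203284.

\bibitem[Alu13]{Alu13}
P.~Aluffi, \emph{Segre classes of monomial schemes}, arXiv:1303.0010.

\bibitem[Alu16]{Alu16}
P.~Aluffi, \emph{Segre classes as integrals over polytopes},
J. Eur. Math. Soc. \textbf{18} (2016), 2849--2863; arXiv:1307.0830.

\bibitem[Alu18]{Alu18}
P.~Aluffi, \emph{Newton-Okounkov bodies and Segre classes},
arXiv:1809.07344.

\bibitem[CLS]{CLS}
D.~Cox, J.~Little, and H.~Schenck, \emph{Toric varieties},
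Graduate Studies in Mathematics \textbf{124}, Amer. Math. Soc., 2011.

\bibitem[DMS]{DMS}
S.~Das, J.~Monta\~no, and A.~Sivakumar,
\emph{The multiplicity sequence of monomial ideals}, arXiv:2608.12731.

\bibitem[Ful]{Ful}
W.~Fulton, \emph{Intersection theory}, Springer-Verlag, 1984.

\bibitem[Gow]{Gow}
R.~Goward, \emph{A simple algorithm for principalization of monomial
ideals}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4805--4812.

\bibitem[Har]{Har}
C.~Harris, \emph{Monomial principalization in the singular setting},
arXiv:1310.1261.

\bibitem[MR]{MR}
S.~Molcho and D.~Ranganathan, \emph{A case study of intersections on
blowups of the moduli of curves}, arXiv:2106.15194.

\end{thebibliography}

\end{document}
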